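# A short proof of Perutz's Hamiltonian handleslide theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perutz proved that Heegaard tori related by a handleslide are Lagrangian isotopic, and that they are Hamiltonian isotopic exactly when two areas agree. We give a direct proof with no degeneration of the surface. The isotopy is written down using a cut-off version of the quadratic formula, and is made Lagrangian by Thurston's trick. The proof also covers the case $\lambda=0$, which Perutz left open.

## 1. The theorem

Let $\Sigma$ be a closed Riemann surface of genus $g\ge2$. Let $X=\operatorname{Sym}^g\Sigma$, with complex structure $J$ and diagonal $\delta$. We use these standard facts [M, ACGH].

- $\pi_1X=H_1X=H_1\Sigma$.
- The class $\eta$ dual to the divisor $p+\operatorname{Sym}^{g-1}\Sigma$ is Kähler.
- $c_1(X)=\eta-\theta$, where $\theta=\sum x_i\cup y_i$ for any symplectic basis $x_i,y_i$ of $H^1(\Sigma;\mathbb Z)$.

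Let $\gamma_1,\dots,\gamma_g$ be disjoint, homologically independent circles. Let $\gamma_0$ be obtained by sliding $\gamma_1$ over $\gamma_2$, and let it cross $\gamma_1$ transversely twice, as in [P, Figure 1]. One arc of $\gamma_0$ and one arc of $\gamma_1$ bound a closed disc $D$. The other two arcs and $\gamma_2$ bound a closed annulus $A$.

In a planar picture, $\gamma_0$ and $\gamma_1$ are overlapping circles, $D$ is their lens, and $\gamma_2$ surrounds both. With anticlockwise orientations,
$$\partial A-\partial D=\gamma_2-\gamma_0-\gamma_1. \tag{1.1}$$
Put $T'=\gamma_3\times\dots\times\gamma_g$ and $T_i=\gamma_i\times\gamma_2\times T'\subset X$ for $i=0,1$. Call a closed 2-form on $X$ *admissible* if it tames $J$, vanishes on $T_0$ and $T_1$, and has class $\eta+\lambda\theta$ for some real $\lambda$.

### Previous work

For small $|\lambda|$ and an area form $\alpha$ on $\Sigma$, Perutz constructs admissible Kähler forms that equal the product form of $\alpha$ near the tori [P, Proposition 1.1]. For such forms with $\lambda>0$, his Theorem 1.2 states:

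1. $T_0$ and $T_1$ are Lagrangian isotopic.
2. They are Hamiltonian isotopic if and only if $\int_D\alpha=(1+\lambda)\int_A\alpha-2\lambda$.
3. The isotopy can be constructed as the product of $T'$ with an isotopy in $\operatorname{Sym}^2\Pi$, for any pair of pants $\Pi$ containing $\gamma_0\cup\gamma_1\cup\gamma_2$ in its interior.

His is the only proof I know of, and it is still the one quoted, for example in [AM]. It uses relative Hilbert schemes of nodal curves, two symplectic sum decompositions, and Ozsváth–Szabó's counts of holomorphic discs [OS].

### The two areas

The printed equation in (2) needs a repair, because the hypotheses involve $\alpha$ only near the curves (§6.1). We state the condition using the symplectic form itself.

Fix an open regular neighbourhood $P$ of $A\cup D$, which is a pair of pants. Fix annular neighbourhoods $N_i$ of $\gamma_i$ for $i\ge3$. Take all their closures disjoint, and put
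$$\Omega=P\cup N_3\cup\dots\cup N_g,\qquad W=\operatorname{Sym}^2P\times N_3\times\dots\times N_g\subset X.$$
Choose $p\notin\overline\Omega$, and choose $x_i$ dual to $\gamma_i$. Then $\eta$, all the $x_i$, and hence $\theta$ restrict to zero on $W$. So an admissible $\omega$ is exact on $W$.

The group $H_1(T_0\cup T_1)=H_1(\gamma_0\cup\dots\cup\gamma_g)$ has basis $\gamma_1,\dots,\gamma_g,\partial D,\partial A$. The last two classes bound 2-chains in $W$. Let $a_D$ and $a_A$ be the $\omega$-areas of such chains. By exactness they do not depend on the chains chosen. They are the areas of the discs $D_1,D_2$ of [P, §5].

**Theorem.** *There is $c\in(0,1]$, depending only on $\Sigma$ and the curves, such that the following hold for every admissible $\omega$ with $|\lambda|<c/3$.*

1. *$T_0$ and $T_1$ are Lagrangian isotopic.*
2. *They are Hamiltonian isotopic if and only if $a_D=a_A$.*
3. *Suppose that*
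$$|\lambda|<c\min(a_D,\ a_A,\ 1-a_D-a_A). \tag{1.2}$$
*Then a diffeotopy of $X$ preserving $T_0$ and $T_1$ carries $\omega$ to an admissible form for which the isotopy (Hamiltonian if $a_D=a_A$) is a product $\Lambda_t\times T'$. The tori $\Lambda_t$ lie in $\operatorname{Sym}^2(A\cup D)$, and hence in $\operatorname{Sym}^2\Pi$ for every $\Pi$ as above.*

### Comparison with [P]

Perutz's proof of (2) takes
$$a_D=\int_D\alpha,\qquad a_A=(1+\lambda)\int_A\alpha-2\lambda. \tag{1.3}$$
For forms with these areas, $a_D=a_A$ is exactly his equation. If $\alpha$ is fixed with total area $1$, then (1.2) holds for all small $\lambda$.

In [P], as here, the product in (3) is constructed for a model form and transferred by Moser's lemma. This transfer cannot be omitted (§6.2).

Smallness of $\lambda$ is the standing assumption of [P, Proposition 1.1]. Any positive $\lambda$ is allowed once the complex structure is stretched (§6.3). I claim no isotopy for large $\lambda$ with the complex structure held fixed.

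What is new is the proof, its extension to $\lambda\le0$, and the corrected area condition. The plan of lifting an isotopy of circles through a fibred coisotropic submanifold is Perutz's. We build that submanifold by hand, in all genera at once. The only analytic input to the isotopies is Richberg's classical smoothing theorem, whose use in this setting goes back to [V] and [P]. Under (1.2), necessity in (2) is a Chern class computation. One general Floer-theoretic fact is quoted to extend necessity beyond that range.

**Notation.** For 2-forms, $\tau\ge\tau'$ means $\tau(v,Jv)\ge\tau'(v,Jv)$ for all $v$. We put $d^cf=-df\circ J$. For a function or form $f$ on $\Sigma$, we write $\hat f$ for its sum over the $g$ points of a divisor. This is smooth on $X\setminus\delta$, and it is continuous on $X$ when $f$ is a function.

## 2. A torus bundle containing both tori

The larger root of a quadratic is not a smooth function of the coefficients. It becomes one if we cut off the square root in the quadratic formula.

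Let $\ell>0$. Let $\chi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, zero near $0$, and equal to $1$ on $[\ell,\infty)$. For $z,w\in\mathbb C^*$ with $|z|\ge|w|$, put
$$r\{z,w\}=\frac{z+w}2+\chi\bigl(\log|z/w|\bigr)\,\frac{z-w}2 .$$
This is a smooth function on $\operatorname{Sym}^2\mathbb C^*$. It satisfies $|r|\le|z|$, and $r=z$ when $\log|z/w|\ge\ell$.

**Lemma 1.** *The map $r$ restricts to an orientation-preserving diffeomorphism from each complex curve $\{zw=m^2\}$ onto $\mathbb C$.*

*Proof.* Write $z=me^{x+iy}$ and $w=me^{-x-iy}$ with $x\ge0$. Then $r=m(f\cos y+ih\sin y)$, where
$$f=\cosh x+\chi(2x)\sinh x,\qquad h=\sinh x+\chi(2x)\cosh x .$$
For $x>0$ the functions $f,h,f',h'$ are positive. So the circles $x=\mathrm{const}>0$ go to strictly nested ellipses, which fill the complement of the segment $[-m,m]$. The Jacobian $|m|^2(f'h\cos^2y+fh'\sin^2y)$ is positive there. Near $x=0$, $r$ is the holomorphic coordinate $(z+w)/2$, and it maps $\{x=0\}$ bijectively to that segment. ∎

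Choose a smooth closed collar $B\subset A$ of $\gamma_2$, disjoint from $\gamma_0\cup\gamma_1$. Identify it conformally, and smoothly up to the boundary, with an annulus
$$\{-2\ell\le\log|z|\le\ell\},$$
so that $\gamma_2$ is the inner circle. This fixes $\ell$.

The set $P\setminus B$ has two components: an annulus $P^-$ beyond $\gamma_2$, and a component $P^+$ containing $\gamma_0\cup\gamma_1$. Choose a smooth function $u:\Sigma\to\mathbb R$ such that

- $u=\log|z|$ on $B$, and $u=0$ on each $N_i$;
- $u<-2\ell$ and $du\ne0$ on $P^-$;
- $\ell<u\le2\ell$ on $P^+$, with $u=2\ell$ on $\gamma_0\cup\gamma_1$.

Form an open annulus $S$ from $P^+\cup B$ by filling in the disc $|z|\le e^{-2\ell}$. In $S$, the region $A$ becomes a disc $A'$.

Let $O=\{|\hat u|<\ell/4\}\subset W$. For a point of $O$, let $z,w$ be its two points in $P$, with $u(z)\ge u(w)$. Define $\rho:O\to S$ by
$$\rho=\begin{cases} z&\text{if }u(z)-u(w)>\ell,\\ r\{z,w\}&\text{if }u(z)-u(w)<3\ell/2.\end{cases}$$
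In the first case $u(w)<0<u(z)$, so $z\in S$ and $du(w)\neq0$. In the second case $|u(z)|,|u(w)|<\ell$, so both points lie in the interior of $B$ and $\hat u=\log|zw|$. The two formulas agree on the overlap. Thus $\rho$ and $\hat u$ are smooth on $O$, and in $O$ two points can collide only in the interior of $B$.

Let $\xi\subset TO$ consist of the vectors $v$ tangent to the factor $\operatorname{Sym}^2P$ with $d\hat u(v)=d\hat u(Jv)=0$. In the first case $\xi$ is a graph over the $z$-direction. In the second it is tangent to the curves $zw=\mathrm{const}$. By Lemma 1,
$$\xi\text{ is a complex line field, and } d\rho:\xi\to TS\text{ is an orientation-preserving isomorphism.} \tag{2.1}$$

Now put
$$V=\{u(z)+u(w)=0\}\subset\operatorname{Sym}^2P,\qquad Z=V\times T'\subset O .$$
On $V$ we always have $w\in B$, and either $z\in B$ or $z=\rho\in P^+$.

The map $\rho:V\to S$ is a circle bundle. Over the disc $|s|<e^\ell$ it is trivialised by $(r,zw)$, by Lemma 1. Outside the disc $|s|\le e^{\ell/2}$ it is trivialised by $(z,\arg w)$. Since $u=2\ell$ on $\gamma_0\cup\gamma_1$, the part of $Z$ over $\gamma_i$ is exactly $T_i$, for $i=0,1$.

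The bundle is orientable and $S$ is an annulus, so $Z\to S$ has a section $\mathsf s$. The loops $\mathsf s(\partial D)$ and $\mathsf s(\partial A')$ represent $\partial D$ and $\partial A$ modulo $\gamma_2,\dots,\gamma_g$. They bound in $X$, so they represent exactly those classes. Hence, for every admissible $\omega$,
$$a_D=\int_D\mathsf s^*\omega,\qquad a_A=\int_{A'}\mathsf s^*\omega. \tag{2.2}$$

## 3. The model form

**Proposition.** *There is $c\in(0,1]$ with the following property. For any numbers $\lambda,a_D,a_A$ satisfying (1.2), there is an admissible form $\omega'$ with these parameters such that $\omega'|_Z=\rho^*\beta'$ over a neighbourhood of $A'\cup D$, where $\beta'$ is an area form.*

Fix a Kähler form $\kappa$ of class $\eta$. If $\mu\ge0$ is a 2-form on $\Sigma$, locally $\mu=dd^cv$, then $\hat\mu=dd^c\hat v$ is a closed positive current with continuous local potentials. Its class is $(\int_\Sigma\mu)\eta$. Positivity of such currents need only be checked off $\delta$, because a continuous function that is plurisubharmonic off a divisor is plurisubharmonic.

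We use Richberg's theorem [R] in the following form, which also follows from [BK] and Dini's theorem. *If $m>0$, $\psi$ is continuous and $m\kappa+dd^c\psi\ge0$, then $\psi$ is a uniform limit of smooth functions satisfying the same inequality.*

**Lemma 2.** *Let $\Xi$ be a closed positive $(1,1)$-current of class $m\eta$, $m>0$, with continuous local potentials. Suppose it is smooth near a compact set $E$. For each $\varepsilon>0$ there is a smooth closed form $\Xi'\ge-\varepsilon\kappa$ of the same class that equals $\Xi$ near $E$.*

*Proof.* Write $\Xi=m\kappa+dd^c\psi$. Take a Richberg approximation $\psi_e$ with $|\psi_e-\psi|<e$. Let $b$ be a bump function, equal to $1$ near $E$ and supported where $\psi$ is smooth.

Let $\psi'$ be a regularised maximum of $\psi_e$ and $\psi+4eb-2e$, equal to the ordinary maximum wherever they differ by more than $e$. Then $\psi'=\psi+2e$ near $E$, and $\psi'=\psi_e$ where $b=0$. So $\Xi'=m\kappa+dd^c\psi'$ is smooth and equals $\Xi$ near $E$. It satisfies $\Xi'\ge-Ce\kappa$, with $C$ depending only on $b$. Take $e$ small. ∎

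*Proof of the Proposition.* We follow Thurston [T]. We first obtain the right form on $Z$, keeping positivity along $\xi$. Then we add a large form that is positive in the other directions.

**Step 1: the right form on $Z$.** Choose a positive area form $\beta$ on $S$. Both $\rho^*\beta$ and $\kappa$ are exact on $O$, so $\rho^*\beta-\kappa=d\sigma$ there. Choose cutoff functions with values in $[0,1]$:

- $\varphi_1$ has compact support in $(-\ell/4,\ell/4)$ and equals $1$ near $0$;
- $\varphi_2$ has compact support in $\Omega$ and equals $1$ near $A\cup D\cup\gamma_3\cup\dots\cup\gamma_g$.

On $O$ put $\varphi=\varphi_1(\hat u)\prod_{i=1}^g\varphi_2(z_i)$. This is smooth because collisions occur only in $B$. Its support $E\subset O$ is compact. Define a closed form on $X$ by
$$\tau=\kappa+d(\varphi\sigma)=(1-\varphi)\kappa+\varphi\,\rho^*\beta+d\varphi\wedge\sigma .$$
Over a neighbourhood of $A'\cup D$ we have $\varphi=1$ near $Z$, so $\tau|_Z=\rho^*\beta$ there.

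**Step 2: the large form.** Let $M=\max|\hat u|$. Choose a smooth 2-form $\mu$ on $\Sigma$ with
$$\mu=0\text{ on }B,\qquad \mu>0\text{ on }\Omega\setminus B,\qquad \mu\ge2M\,|dd^cu|\text{ everywhere}.$$
This is possible because $dd^cu$ vanishes on $B$, and hence to infinite order along $\partial B$. (Near $\partial B$, sum local upper bounds against a dyadic partition of unity.)

Put $\Theta=\hat\mu+\frac12dd^c(\hat u^2)$. Off $\delta$,
$$\Theta=\hat\mu+\hat u\,\widehat{dd^cu}+d\hat u\wedge d^c\hat u\ \ge\ \tfrac12\hat\mu+d\hat u\wedge d^c\hat u. \tag{3.1}$$
So $\Theta$ is a closed positive current with continuous local potentials. It is smooth on $O$, where (3.1) holds by continuity.

The form $d^c(\hat u^2)$ vanishes along $Z$. The only point that contributes to $\hat\mu|_Z$ is $z$, and only when $z=\rho\in P^+$. Therefore $\Theta|_Z=\rho^*\mu$, with $\mu$ extended by zero over the added disc.

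Suppose $v\ne0$ is a tangent vector at a point of $E$ with $\Theta(v,Jv)=0$. By (3.1), $v$ moves no point lying outside $B$, and $d\hat u(v)=d\hat u(Jv)=0$. Hence $v\in\xi$ and $d\varphi(v)=d\varphi(Jv)=0$. By (2.1),
$$\tau(v,Jv)=(1-\varphi)\,\kappa(v,Jv)+\varphi\,\rho^*\beta(v,Jv)>0 .$$
By compactness of the unit sphere bundle over $E$, there are $K>0$ and $c_1\in(0,\frac12)$ such that
$$\tau+K\Theta\ge c_1\kappa\quad\text{on }E .$$

**Step 3: the areas and the class.** Put $\varepsilon=c_2\min(a_D,a_A,1-a_D-a_A)$, where $c_2>0$ is a constant. Take a 2-form $\mu'\ge0$ supported in three small discs: one inside $D$, one inside $A\setminus B$, and one outside $\overline\Omega$. Put $\beta'=\varepsilon(\beta+K\mu)+\mu'$.

If $c_2$ is small enough, depending only on $\beta,K,\mu$, we can choose the three masses of $\mu'$ so that
$$\int_D\beta'=a_D,\qquad\int_{A'}\beta'=a_A,\qquad\varepsilon+\int_\Sigma(\varepsilon K\mu+\mu')=1 .$$
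The current $\Xi=\varepsilon K\Theta+\widehat{\mu'}$ is smooth on $O$. Lemma 2 gives a smooth form $\Xi'\ge-\frac\varepsilon2\kappa$ equal to $\Xi$ near $E$.

The form $\varepsilon\tau+\Xi'$ has class $\eta$, and it restricts to $\rho^*\beta'$ on $Z$ over a neighbourhood of $A'\cup D$. It is at least $c_1\varepsilon\kappa$ on $E$ by Step 2. The same bound holds off $E$, where $\tau=\kappa$.

Finally, $\theta$ is exact on $W$, so it has a representative $\theta'$ that vanishes on $E$. Set
$$\omega'=\varepsilon\tau+\Xi'+\lambda\theta'.$$
This tames $J$ when $|\lambda|$ is less than a fixed multiple of $\varepsilon$, which is (1.2) for a suitable $c$. It vanishes on $T_0$ and $T_1$ because they are the parts of $Z$ over curves. ∎

## 4. The isotopies

Recall that a Lagrangian isotopy $e_t$ is *exact* if the closed 1-forms $e_t^*(\iota_{\dot e_t}\omega)$ are exact. An exact isotopy of closed Lagrangian submanifolds is induced by a Hamiltonian isotopy.

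### The model form

The discs $D$ and $A'$ lie on opposite sides of $\gamma_0$ in $S$. Choose coordinates $(q,p)\in S^1\times\mathbb R$ near $A'\cup D$ in which $\gamma_0=\{p=0\}$, $\gamma_1=\{p=f(q)\}$, and $A'\cup D$ is the region between them. After reparametrising $p$ on each fibre, $\beta'=dq\wedge dp$. Then $\oint f\,dq=\pm(a_D-a_A)$. Put
$$C_t=\{p=tf(q)\}\subset A'\cup D,\qquad L_t=Z\cap\rho^{-1}(C_t)=\Lambda_t\times T' .$$
The tori $L_t$ run from $T_0$ to $T_1$. They are $\omega'$-Lagrangian because $\omega'|_Z=\rho^*\beta'$. The 1-form of this isotopy is $\pm\rho^*(f\,dq)$, so the isotopy is exact when $a_D=a_A$.

By the description of $V$, we have $\Lambda_t\subset\operatorname{Sym}^2(A\cup D)$. Moreover every $\Pi$ as in the Theorem contains $A\cup D$. Indeed, $H_1(\Pi)$ has rank two and contains $\gamma_1,\gamma_2$, so it injects into $H_1(\Sigma)$. Thus $\partial D$ and $\partial A$ bound in $\Pi$. The complements of $D$ and of $A$ have positive genus, so $\Pi$ must contain $D$ and $A$ themselves.

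### A general form

Let $\omega$ be admissible, and let $\omega'$ be a model form in the same class, with areas $a'_D,a'_A$. Write $\omega'-\omega=d\nu$. The form $\nu$ is closed on $T_0$ and on $T_1$.

The classes $\gamma_1,\dots,\gamma_g$ are independent in $H_1(X)$. After subtracting a closed form from $\nu$, we may therefore assume that its periods on them vanish. Its periods on $\partial D$ and $\partial A$ are $a_D'-a_D$ and $a'_A-a_A$.

The forms $\omega_t=\omega+t\,d\nu$ are all admissible. Let $\psi_t$ be Moser's flow, generated by the vector fields $Y_t$ with $\iota_{Y_t}\omega_t=-\nu$, so that $\psi_t^*\omega_t=\omega$. Then $\psi_t^{-1}(T_i)$ is an $\omega$-Lagrangian isotopy, and its 1-form is $\nu|_{T_i}$.

*Proof of (1) and of "if" in (2).* Choose the model with $a'_D=a'_A=1/3$. Concatenate the three $\omega$-Lagrangian isotopies
$$\psi_t^{-1}(T_0),\qquad\psi_1^{-1}(L_t),\qquad\psi_{1-t}^{-1}(T_1).$$
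The result joins $T_0$ to $T_1$. The second and third pieces are exact. If $a_D=a_A$, then (1.1) shows that $\nu$ has zero period on $\gamma_0$, so the first piece is exact too. ∎

*Proof of (3).* Choose the model with $a'_D=a_D$ and $a'_A=a_A$. Now all periods of $\nu$ on $T_0\cup T_1$ vanish. So $\nu$ has a primitive $F$ on this union, smooth on each torus.

Near $T_0\cap T_1$ the union has the form $\{st=0\}\times\mathbb R^{g-1}$, and $F(s,0,\cdot)+F(0,t,\cdot)-F(0,0,\cdot)$ is a smooth local extension of $F$. A partition of unity therefore extends $F$ smoothly to $X$. Replace $\nu$ by $\nu-dF$.

Then $\nu|_{T_i}=0$, so $Y_t$ is tangent to the Lagrangian $T_i$. Thus $\psi_t$ preserves both tori and carries $\omega$ to $\omega'$, for which $L_t$ is the required isotopy. ∎

## 5. The area condition is necessary

Let $\omega$ be admissible, and let $\phi_t$ be a Hamiltonian isotopy with $\phi_1(T_0)=T_1$. The tori $L_t$ of §4 are totally real, because they are Lagrangian for a taming form. So are the tori $\phi_t(T_0)$.

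Move the loop $\mathsf s(C_0)\subset T_0$ to $T_1$ in two ways.

- The loops $\mathsf s(C_t)\subset L_t$ sweep out a cylinder of area $\pm(a_D-a_A)$, by (2.2).
- The loops $\phi_t(\mathsf s(C_0))$ sweep out a cylinder of area zero, since $\phi_t$ is Hamiltonian.

The two final loops are homotopic in $T_1$, because $\pi_1T_1$ injects into $\pi_1X$. Joining them in $T_1$ gives a map $G:T^2\to X$ of area $\pm(a_D-a_A)$.

The tangent spaces of $L_t$, $T_1$ and $\phi_t(T_0)$ fit together to form a totally real subbundle of $G^*TX$ of rank $g$. So $G^*TX$ is a complexification, and its first Chern class vanishes. Since $c_1=\eta-\theta$, the classes $\eta$ and $\theta$ take the same integer value $k$ on $G$. Hence
$$a_D-a_A=\pm(1+\lambda)k .$$
Under (1.2) we have $|a_D-a_A|<a_D+a_A<1-|\lambda|$. So $k=0$ and $a_D=a_A$. This covers Perutz's values (1.3) for small $\lambda$.

### Forms outside the range (1.2)

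Here we quote a general fact [BC, Proposition 6.1.4, together with the identification there of Lagrangian quantum homology with Floer homology].

> Let $L$ be a monotone Lagrangian torus in a closed symplectic manifold, and suppose that every disc of Maslov index $2$ has null-homologous boundary in $L$. Then its Floer homology is nonzero. In particular, every Hamiltonian isotopy has a chord $t\mapsto\phi_t(y)$, $0\le t\le1$, with both ends on $L$, that is homotopic relative to its ends to a path in $L$.

This applies to $T_0$. Since $\pi_1T_0$ injects into $\pi_1X$, every disc has contractible boundary in $T_0$ and closes up to a sphere. On spheres $\theta=0$, so $[\omega]=c_1$ on them, and $T_0$ is monotone.

Represent each $x_i$ by a closed 1-form vanishing near the compact set $\bigcup L_t\subset W$. By Stokes' theorem, its integral along the path $\phi_t(y)$ is independent of $y\in T_0$. The chord shows that this integral is zero. So $G^*x_i$ vanishes on both generators of $H_1(T^2)$. Since $\theta=\sum x_i\cup y_i$, we again get $k=0$. This completes the proof of the Theorem. ∎

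## 6. Remarks on the formulation

Nothing above depends on this section.

### 6.1. The printed area formula

The hypotheses of [P, Theorem 1.2] are unchanged if $\alpha$ is altered away from the curves. Moving a little area from the interior of $D$ to the complement of $A\cup D$ keeps the same $\omega$ but destroys the printed equation. So that equation cannot be the criterion under those hypotheses alone.

A natural normalisation is to require $\omega=\hat\alpha$ outside a thin regular neighbourhood of $\delta$. Then $\omega-\hat\alpha$ represents a multiple $t[\delta]$ in the compactly supported cohomology of that neighbourhood. The diagonal has class $2((2g-1)\eta-\theta)$ [M, ACGH], rather than the class $\eta-\theta$ used in [P]. Hence $t=-\lambda/2$.

The two discs have intersection numbers $0$ and $2$ with $\delta$. For such forms the criterion is therefore
$$\int_D\alpha=\int_A\alpha-\lambda .$$
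At $\lambda=0$ it becomes $\int_D\alpha=\int_A\alpha$. This answers the question in the remark after [P, Theorem 1.2] affirmatively.

### 6.2. The change of form in (3) is needed

Let $g\ge3$, and let $\omega$ be one of Perutz's Kähler forms. Take a compact regular neighbourhood $U$ of $(\gamma_0\cup\gamma_1)\times\gamma_2$ in $\operatorname{Sym}^2P$, so thin that $\omega$ is the product form near $U\times T'$.

Choose functions $F_k$ supported near $\partial U$ whose differentials span the cotangent spaces along $\partial U$. Choose linearly independent functions $e_k$ on $\gamma_3$, extended nearby, and a defining function $n$ for $\gamma_3$. Add to $\omega$ a small multiple of $dd^c(n\sum e_kF_k)$, with the potential cut off outside a neighbourhood of $T'$.

The new form still satisfies Perutz's hypotheses. Its restriction to $\operatorname{Sym}^2P\times T'$ has changed by a multiple of $\sum e_k\,dF_k\wedge d^cn$. So if $\Lambda\times T'$ is Lagrangian, then $\Lambda$ misses $\partial U$. A product isotopy would have to stay in $U$, where $\gamma_0\times\gamma_2$ and $\gamma_1\times\gamma_2$ are homologically independent. Hence there is none.

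### 6.3. Large positive $\lambda$

Enlarge $\Omega$ and $W$ slightly to $\Omega^+$ and $W^+$. Change the complex structure by inserting cylinders of length $R$ along $\partial\Omega^+$.

*For $\lambda\ge0$, the constant $c$ in the Proposition, and hence in the Theorem, can be taken to tend to infinity with $R$.*

First we make the case $\lambda=0$ uniform in $R$. Write $\kappa=dd^c\Phi$ on $W^+$, with $\Phi$ positive and bounded. Take a smooth subharmonic $v\ge0$ on $\Omega^+$ that vanishes near $\overline\Omega$, and is harmonic and greater than $\sup\Phi$ near $\partial\Omega^+$.

The current $dd^c\max(\Phi,\hat v)$ extends outside $W^+$ as $\widehat{dd^cv}$. It equals $\kappa$ near $\overline W$, and its class is a multiple of $\eta$ independent of $R$. Smooth it by Lemma 2 and add a tiny multiple of a Kähler form of class $\eta$. After normalising, we obtain Kähler forms $\kappa_R$ of class $\eta$ that converge smoothly near $\overline W$ to a multiple of $\kappa$. With these forms, and with $u,\mu$ supported in $\Omega^+$, the constants $K,c_1,c_2$ can be chosen independently of large $R$.

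Next, $\theta$ has the semipositive representative $\frac i2\sum\hat\zeta_k\wedge\overline{\hat\zeta_k}$, where the $\zeta_k$ form an orthonormal basis of holomorphic 1-forms. Each $\zeta_k$ tends to zero on $\Omega^+$, because any subsequential limit is a square-integrable holomorphic 1-form on a union of punctured spheres.

So this representative has primitives on $W$ that tend smoothly to zero on compact sets. Cutting them off gives representatives $\theta'$ that vanish on $E$ and satisfy $\theta'\ge-o(1)\kappa_R$. Step 3 then applies for $0\le\lambda\le C_R\,\varepsilon$, with $C_R\to\infty$. Section 4 and the general argument of §5 use no other bound on $\lambda$.
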